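\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\title[Minimal mass blowup at several points]{On Minimal Mass Blowup at Several Points for the Planar Cubic Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the focusing cubic Schr\"odinger equation in the plane. Merle constructed solutions that blow up at $K$ prescribed points, with the mass of the ground state at each point and no mass elsewhere. We address the converse. Every $H^1$ solution with this concentration property is shown to blow up at least at the pseudoconformal rate at each point. If moreover no kinetic energy is left away from the points, then either the solution is one of Merle's, or one of its bubbles collapses faster than every power of time. No profile is assumed, and no relation between the sizes of the bubbles or their distances.
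\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The equation and its symmetries}
The focusing cubic Schr\"odinger equation
\begin{equation}\label{NLS}\tag{NLS}
 i\partial_tu+\Delta u+|u|^2u=0,\qquad x\in\R^2,
\end{equation}
is the basic model for the self-focusing of light in a Kerr medium. It is locally wellposed in $H^1$ \cite{Caz} and conserves the mass and the energy
\[
 M(u)=\int|u|^2,\qquad E(u)=\frac12\int|\nabla u|^2-\frac14\int|u|^4 .
\]
The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves both the equation and the mass. Let $Q\in H^1$ be the positive radial solution of $\Delta Q-Q+Q^3=0$. It is unique \cite{Kwong} and decays exponentially. With $M_*=M(Q)$, the sharp inequality of Weinstein \cite{W83} reads
\begin{equation}\label{GN}
 E(f)\ge\frac12\Big(1-\frac{M(f)}{M_*}\Big)\|\nabla f\|_{L^2}^2,\qquad f\in H^1 .
\end{equation}

Since $\bar u(T-t)$ is a solution whenever $u$ is, we always place the blowup time at $t=0$ and approach it from the right. The pseudoconformal transformation
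\[
 (\cC v)(t,x)=\frac1t\,e^{i|x|^2/4t}\,\bar v\Big(\frac1t,\frac xt\Big),\qquad t>0,
\]
is an involution that maps solutions to solutions. Given distinct points $x_1,\dots,x_K$ and parameters $\lambda_k>0$, $q_k\in\R^2$, $\gamma_k\in\R/2\pi\mathbb Z$, it exchanges the solitons
\[
 W_k(\tau,y)=\frac1{\lambda_k}Q\Big(\frac{y-x_k\tau-q_k}{\lambda_k}\Big)
 e^{i(x_k\cdot y/2-|x_k|^2\tau/4+\tau/\lambda_k^2-\gamma_k)}
\]
with the explicit blowup solutions
\begin{equation}\label{Sk}
 S_k(t,x)=\frac1{\lambda_kt}Q\Big(\frac{x-x_k-q_kt}{\lambda_kt}\Big)
 e^{i(|x-x_k|^2/4t-1/(\lambda_k^2t)+\gamma_k)} .
\end{equation}

\subsection{Known results and the multi-point threshold problem}
By \eqref{GN}, $H^1$ solutions of mass less than $M_*$ are global. Merle \cite{M93} proved that the only $H^1$ solutions of mass $M_*$ that blow up in finite time are those in \eqref{Sk}. Hmidi and Keraani \cite{HK} gave a short proof based on an inequality of Banica \cite{Ban}. Li and Liu \cite{LL} carried this argument over to the equivariant Chern--Simons--Schr\"odinger equation, and also classified blowup in infinite time for the self-dual equation.

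Several bubbles can be glued together. The existence statement below goes back to Merle, and the uniqueness statement is due to C\^ote and Friederich.

\begin{thm}[\cite{M90}, \cite{CF}]\label{known}
For any distinct $x_k$ and any $(\lambda_k,q_k,\gamma_k)$ as above, \eqref{NLS} has a solution $v$, defined for large $\tau$, with $\|v(\tau)-\sum_kW_k(\tau)\|_{H^1}\lesssim e^{-c\tau}$ for some $c>0$. There is $N$ such that $v$ is the only $H^1$ solution satisfying $\|v(\tau)-\sum_kW_k(\tau)\|_{H^1}=O(\tau^{-N})$.
\end{thm}

We call $\cC v$ the \emph{Merle solution} with these parameters. It is exponentially close to $\sum_kS_k$ in $H^1$.\footnote{One needs exponential convergence of $v$ also with the weight $|y|$. Let $\psi=\min\{(|y|-C\tau)_+,\Lambda\}$ with $C$ large. Then $|\frac d{d\tau}\|\psi v\|_{L^2}|\lesssim\|v\|_{H^1(|y|>C\tau)}\lesssim e^{-c\tau}$. Integrate from infinity and let $\Lambda\to\infty$.} In particular it satisfies
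\begin{equation}\label{minimal}
 M(u)=KM_*,\qquad |u(t)|^2\rightharpoonup M_*\sum_{k=1}^K\delta_{x_k}\quad\text{as }t\to0 .
\end{equation}
A solution $u\in C((0,t_0];H^1)$ satisfying \eqref{minimal}, with distinct $x_k$, will be called a \emph{minimal $K$-point blowup solution}.

The question is whether the theorem of \cite{M93} extends to $K\ge2$. It is the case of vanishing residue in the mass quantization conjecture of Merle and Rapha\"el \cite{MR}. Cao, Su and Zhang \cite{CSZ} state the expectation that each bubble of such a solution is pseudoconformal. They also ask whether $\|u-\sum S_k\|_{H^1}\to0$ determines $u$.

The available answers all assume that $u$ is already close to a given sum $\sum S_k$. Theorem \ref{known} requires the error to be a large power of $t$. Su and Zhang \cite{SZ} obtained uniqueness when the error is $O(t^{3+})$ in $H^1$, and \cite{CSZ} lowered this to $O(t^{0+})$. Both papers need the $\lambda_k$ to be nearly equal or the points to be far apart.

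\subsection{Main result}
Write $\rho(x)=\min_k|x-x_k|$. We say that $u$ has \emph{no residual energy} if
\begin{equation}\label{nores}
 \liminf_{t\to0}\ \frac1t\int_0^t\int_{\rho>r}|\nabla u|^2\,dx\,ds=0\qquad\text{for every }r>0 .
\end{equation}
This holds, for instance, if $u(t)\to0$ in $H^1$ away from the blowup points.

\begin{thm}[Characterization of Merle solutions]\label{main}
Let $u$ be a minimal $K$-point blowup solution with no residual energy. Assume that $\liminf_{t\to0}t^N\|\nabla u(t)\|_{L^2}<\infty$ for some $N$. Then $u$ is a Merle solution.
\end{thm}

We prove two more precise statements, in which no upper bound on the blowup rate is assumed. The first uses nothing but \eqref{minimal}.

\begin{thm}[Concentration at the pseudoconformal rate]\label{rate}
Let $u$ be a minimal $K$-point blowup solution. Then
\[
 \int\rho^2|u(t)|^2\,dx\lesssim t^2 .
\]
Moreover there is $C$ such that, for every $r>0$, every $k$ and $t$ small depending on $r$,
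\[
 \|\nabla u(t)\|_{L^2(B(x_k,r))}\ge\frac1{Ct},\qquad \int_0^t\int_{\rho>r}|\nabla u|^2\,dx\,ds\le Ct .
\]
\end{thm}

\begin{thm}[Rigidity]\label{rigid}
Let $u$ be a minimal $K$-point blowup solution with no residual energy. Exactly one of the following holds.
\begin{enumerate}
\item $u$ is a Merle solution.
\item For some $k$, we have $t^N\|\nabla u(t)\|_{L^2(B(x_k,r))}\to\infty$ as $t\to0$, for all $N$ and all $r>0$.
\end{enumerate}
\end{thm}

Theorem \ref{main} is immediate from Theorem \ref{rigid}. It also settles the uniqueness question of \cite{CSZ} in the plane, for all parameters.

\begin{coro}
If a solution satisfies $\|u(t)-\sum_kS_k(t)\|_{H^1}\to0$, then it is the Merle solution with the parameters of the $S_k$.
\end{coro}

Indeed Theorem \ref{main} applies, and two sums of the form $\sum S_k$ whose difference tends to zero in $L^2$ have the same parameters.

\begin{rmk}
We fall short of an unconditional classification in two respects. First, Theorem \ref{rate} shows that the quantity in \eqref{nores} is finite, but we do not prove that it always vanishes. Assumption \eqref{nores} is used once, to obtain \eqref{quant}. Second, we do not know whether case (2) of Theorem \ref{rigid} occurs. The tail of $S_j$ at another point has size $e^{-c/t}$, and estimates with polynomial errors cannot detect a collapse driven by so weak a forcing.
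\end{rmk}

\begin{rmk}
The points must be distinct. Martel and Rapha\"el \cite{MaR} constructed solutions of mass $KM_*$ whose bubbles collide at one point, with rate $|\log t|/t$. The mass must also be minimal, as is shown by the log-log solutions of Fan \cite{Fan}, which blow up at $K$ points and violate the lower bound in Theorem \ref{rate}.
\end{rmk}

For blowup solutions of arbitrary mass, see the recent work \cite{KK} on the rate and \cite{MD} on the limit of $|u(t)|^2$. Rigidity results for multi-bubbles of energy-critical equations appear in \cite{JZZ,KM}. There a decomposition into bubbles is the starting point, whereas here it is part of the conclusion.

\subsection{Outline of the proof}
We follow the strategy used for one bubble in \cite{Ban,HK,LL}. At threshold mass the energy stays nonnegative after multiplication by any quadratic phase. Combined with a truncated virial identity, this bounds the variance by $t^2$, and then forces the pseudoconformal energy to vanish. For $K\ge2$ the positivity is lost. One bubble may borrow mass from another, and an excess $\delta$ at scale $\lambda$ allows the energy $-\delta/\lambda^2$. Nothing is known a priori about $\lambda$.

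\emph{1. Concentration at the pseudoconformal rate.}
A concave virial weight, as in \cite{OT,MR}, controls the kinetic energy away from the points. Without radial symmetry its Hessian degenerates anisotropically, and we absorb the nonlinear term by a local Strichartz estimate (Lemma \ref{absorb}). We then replace Banica's inequality by a dichotomy: if a core has negative energy, it is close to $Q$ and its variance is small (Lemma \ref{banica}). A maximum principle for the variance gives Theorem \ref{rate}.

\emph{2. Rigidity.}
We show that the cores almost cannot exchange mass. Outside the discs $B(x_k,t^{2/3})$ the solution is given by a Duhamel formula with no free term, a device that is also central to the infinite-time argument of \cite{LL}. We split this formula according to the disc in which the source lies, as in the scattering theory of charge transfer models \cite{Yaj,Graf}. A wave issued from so small a disc diffracts, and little of it meets another disc (Lemma \ref{exchange}). Each core therefore has at most the threshold mass, up to an error smaller than the current size of the radiation. The one-bubble argument then reduces the radiation by a factor $t^{1/6}$, and we iterate.

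Section \ref{s2} collects the variational and virial tools. Theorems \ref{rate} and \ref{rigid} are proved in Sections \ref{s3} and \ref{s4}. The proofs of two lemmas are deferred to the appendices.

\section{Preliminaries}\label{s2}

\subsection{Notations}
From now on $u$ is a minimal $K$-point blowup solution, $E=E(u)$, and implicit constants may depend on $u$. After rescaling, $|x_j-x_k|\ge100$ for $j\ne k$. We write $O(t^\infty)$ for a quantity that is $O(t^N)$ for all $N$. We put $P(f)=\Ima(\bar f\nabla f)$, and $B[\nabla f]=\sum B_{ij}\Rea(\partial_if\,\partial_j\bar f)$ for a symmetric matrix $B$.

Fix a nonincreasing $\chi\in C^7([0,\infty))$ with $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$, and $1-\chi(s)=(s-1)^8$ for $s$ slightly larger than $1$. We write $\chi(x)=\chi(|x|)$. For $0<R\le2$ set
\begin{align*}
 m_R&=\int_{\rho>R}|u|^2, & e_R&=\int_{\rho>R}\big(|\nabla u|^2+|u|^4+R^{-2}|u|^2\big),\\
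 \mu_R&=\int_{R/4<\rho<4R}|u|^2, & \sigma_R&=\int_{R/4<\rho<4R}\big(|\nabla u|^2+|u|^4+R^{-2}|u|^2\big),
\end{align*}
and
\[
 \cG_R(t)=\int_0^ts\,e_R(s)\,ds,\qquad M_k=\int\chi(x-x_k)|u|^2,\qquad X_k=\int(x-x_k)\chi(x-x_k)|u|^2 .
\]
By \eqref{minimal}, $m_R(t)\to0$ for each fixed $R$. The embedding $W^{1,1}\subset L^2$, applied to $\zeta|f|^2$, gives
\begin{equation}\label{sob}
 \int\zeta^2|f|^4\lesssim\|f\|_{L^2(\operatorname{supp}\zeta)}^2\big(\|\zeta\nabla f\|_{L^2}^2+\|f\nabla\zeta\|_{L^2}^2\big).
\end{equation}
From this and the Gagliardo--Nirenberg inequality,
\begin{equation}\label{locGN}
 \|u\|_{L^4(\rho>2R)}^4\lesssim m_Re_R,\qquad \|u\|^3_{L^6(\rho>2R)}\lesssim m_R^{1/2}e_R .
\end{equation}
Finally, for $q\in\R^2$ the Galilean transform
\[
 u^{k,q}(t,x)=e^{-i(q\cdot x/2+|q|^2t/4)}\,u(t,x+x_k+qt)
\]
solves \eqref{NLS}.

\subsection{Variational characterization of the ground state}
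The following quantitative form of \eqref{GN} is well known. A proof is recalled in Appendix \ref{appA}.

\begin{lem}\label{stab}
There is $d_0>0$ with the following property. Let $f\in H^1\setminus\{0\}$, put $\lambda=\|\nabla Q\|_{L^2}/\|\nabla f\|_{L^2}$, and suppose that
$d:=|M(f)-M_*|+\lambda^2E(f)_+\le d_0$.
Then there are $\lambda'\in[\lambda/2,2\lambda]$, $y\in\R^2$ and $\gamma\in\R$ such that
\[
 \|e^{-i\gamma}\lambda'f(\lambda'\cdot+y)-Q\|_{H^1}^2\lesssim d .
\]
\end{lem}

We use it through the next lemma, together with the identity
\begin{equation}\label{phase}
 E\big(e^{-i\theta|x|^2/4}f\big)=E(f)-\frac\theta2\int x\cdot P(f)+\frac{\theta^2}8\int|x|^2|f|^2 .
\end{equation}

\begin{lem}[Banica type estimate above the threshold]\label{banica}
Let $f\in H^1$ be supported in $B(0,2R)$, with $M_*/2\le M(f)\le M_*+\delta$ and $\delta>0$ small. Let $\lambda$ be as above, $V=\int|x|^2|f|^2$ and $X=\int x|f|^2$. Then $\lambda^2\lesssim V$, and the following hold.
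\begin{enumerate}
\item If $E(f)<0$, then $M(f)>M_*$, $|E(f)|\lesssim\delta/\lambda^2$ and $V\lesssim\lambda^2+R^2\delta+|X|^2$.
\item For all $c,N>0$,
\[
 \int_{|x|>cR}|f|^2\lesssim_{c,N}\delta+V\,E(f)_++(V/R^2)^N .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The bound $\lambda^2\lesssim V$ is the uncertainty principle. By \eqref{GN}, $M_*-M(f)\lesssim\lambda^2E(f)_+$, so $d\lesssim\delta+\lambda^2E(f)_+$. When $d$ is small, Lemma \ref{stab} gives $f=Q'+\varepsilon$, where $Q'=e^{i\gamma}\lambda'^{-1}Q((\cdot-y)/\lambda')$ and $\|\varepsilon\|_{L^2}^2\lesssim d$.

(1) The first two claims follow from \eqref{GN}. We have $|y|\le2R$, since otherwise half of the mass of $Q'$ would lie outside the support of $f$. Hence $\int|x-y|^2|f|^2\lesssim\lambda^2+R^2\delta$. It remains to use $V=\min_z\int|x-z|^2|f|^2+|X|^2/M(f)$.

(2) The claim is trivial unless $d$ and $V/R^2$ are small. In that case $|y|^2+\lambda'^2\lesssim V$, and the claim follows from the decay of $Q$.
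\end{proof}

\subsection{Truncated virial identity}
Let $\varphi\in C^4$ be real and bounded together with its derivatives, and put $I_\varphi(t)=\int\varphi|u(t)|^2$. Then
\begin{equation}\label{virial}
 I_\varphi'=2\int\nabla\varphi\cdot P(u),\qquad
 I_\varphi''=4\int\nabla^2\varphi[\nabla u]-\int\Delta\varphi\,|u|^4-\int\Delta^2\varphi\,|u|^2 .
\end{equation}
By \eqref{minimal}, $I_\varphi(t)\to I_\varphi(0):=M_*\sum_k\varphi(x_k)$ as $t\to0$. The mean value theorem on $[t,2t]$ then provides a sequence $t_n\to0$ with $t_nI_\varphi'(t_n)\to0$. Integrals from $0$ are computed along this sequence.

Let $a(r)=\int_0^r2s\chi(s)^2ds$. For $0<R\le1$ define
\[
 a_R=R^2a(\rho/R)\sim\min\{\rho^2,R^2\},\qquad H_R=2\,\mathrm{Id}-\nabla^2a_R .
\]
The matrix $H_R$ is bounded, and equals $2\,\mathrm{Id}$ for $\rho\ge2R$. With $h=\min\{(\rho/R-1)_+,1\}$, we have
\begin{equation}\label{H}
 H_R\gtrsim h^8\,\mathrm{Id},\qquad \tr H_R\lesssim h^7 .
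\end{equation}
For this weight \eqref{virial} reads
\begin{equation}\label{concave}
 I_{a_R}''=16E-4\int H_R[\nabla u]+\int\tr H_R\,|u|^4-\int\Delta^2a_R\,|u|^2 .
\end{equation}
The exponents in \eqref{H} differ, so \eqref{sob} does not absorb the quartic term. It can nevertheless be absorbed after integration in time. The proof is in Appendix \ref{appB}.

\begin{lem}\label{absorb}
There is $\mu_0>0$ such that, if $m_R\le\mu\le\mu_0$ on a compact interval $J$, then
\[
 \int_J\int\tr H_R\,|u|^4\le\frac12\int_J\int H_R[\nabla u]+C\mu^2\big(1+|J|R^{-2}\big).
\]
\end{lem}

\begin{lem}[Exterior energy]\label{ext}
If $0<R\le1$ and $\mu:=\sup_{s\le2t}m_R(s)\le\mu_0$, then
\[
 \cG_{2R}(t)\lesssim t^2+\sup_{s\le2t}I_{a_R}(s)+t\mu^2\big(1+tR^{-2}\big)+R^{-2}\int_0^{2t}s\,m_R(s)\,ds .
\]
\end{lem}

\begin{proof}
Choose $t'\in[t,2t]$ with $t|I_{a_R}'(t')|\le\sup_{s\le2t}I_{a_R}$. Multiply \eqref{concave} by $s$ and integrate over $[t_n,t']$, using $sI''=(sI'-I)'$. Cut this interval dyadically and apply Lemma \ref{absorb} on each piece. This bounds the integral of $s\int(H_R[\nabla u]+\tr H_R|u|^4)$ by the stated quantity.
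\end{proof}

Conversely, the exterior energy controls the exterior moments.

\begin{lem}\label{moment}
Let $\nabla^2\varphi$ vanish outside a set $S$, and let $|\nabla^2\varphi|+R^2|\nabla^4\varphi|\lesssim1$. Put $I=I_\varphi-I_\varphi(0)$ and
\[
 g(t)=\int_0^ts\int_S\big(|\nabla u|^2+|u|^4+R^{-2}|u|^2\big)\,dx\,ds .
\]
\begin{enumerate}
\item For $0<s\le t$ we have $|I(s)-\frac stI(t)|\lesssim g(t)$.
\item If $\nabla\varphi$ also vanishes outside $S$, then $|I(t)|\lesssim g(2t)+\sup_{s\in[t,2t]}\int|\nabla\varphi|^2|u(s)|^2$. If in addition $\varphi\ge0$, $\varphi(x_k)=0$ for all $k$ and $|\nabla\varphi|^2\lesssim\varphi$, then $I(t)\lesssim g(2t)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $sI'(s)-I(s)=\int_0^ss'I''ds'=O(g(s))$. Thus $|(I/s)'|\lesssim g(s)/s^2$, which gives (1). For (2), choose $s\in[t,2t]$ with $\int_S|\nabla u(s)|^2\lesssim g(2t)/t^2$. Then
\[
 |I(s)|\lesssim s|I'(s)|+g(2t)\lesssim\Big(g(2t)\int|\nabla\varphi|^2|u(s)|^2\Big)^{1/2}+g(2t).
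\]
In the last case the integral is $O(I(s))$ and can be absorbed. Use (1) to pass from $s$ to $t$.
\end{proof}

In particular, for $0<R\le1$,
\begin{equation}\label{moments}
\begin{gathered}
 \int_{\rho>2R}\rho^2|u(t)|^2\lesssim\cG_R(2t),\qquad R^2m_{R/2}(t)\lesssim\int_0^{2t}s\,\sigma_R(s)\,ds,\\
 |M_k(t)-M_*|\lesssim\cG_{1/2}(4t).
\end{gathered}
\end{equation}
For the first bound take $\varphi=(1-\chi(\rho/R))^2b^2$, where $b$ is a smooth version of $\min\{\rho,\Lambda\}$, and let $\Lambda\to\infty$. For the second take $\varphi=R^2(1-\chi(4\rho/R))^2$. For the third take $\varphi=\chi(\cdot-x_k)$ and use the first.

\section{Concentration at the pseudoconformal rate}\label{s3}

This section is devoted to Theorem \ref{rate}. Set
\[
 U(t)=t^2+\sup_{s\le t}I_{a_1}(s),
\]
which tends to $0$ with $t$. We have $m_R\lesssim R^{-2}I_{a_1}$. So for $0<R\le1$ and $t$ small depending on $R$, Lemma \ref{ext} gives
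\begin{equation}\label{GU}
 \cG_{2R}(t)\lesssim t^2+\sup_{s\le2t}I_{a_R}(s)+C_R\,t\,U(2t)\lesssim U(2t).
\end{equation}
Since $a_1\lesssim a_R+\rho^2\mathbf 1_{\rho>4R}$, the first bound in \eqref{moments} then yields, for $R\le1/2$,
\begin{equation}\label{UU}
 U(t)\lesssim t^2+\sup_{s\le4t}I_{a_R}(s)+C_R\,t\,U(4t).
\end{equation}
The implicit constants in \eqref{GU} and \eqref{UU} do not depend on $R$.

\subsection{Contraction of the variance}

\begin{prop}\label{contract}
There is $C_0$ such that, for every $\beta\in(0,1/8)$ and $t$ small depending on $\beta$,
\[
 U(\beta t)\le C_0\beta^{7/4}U(8t)+C_\beta t^2 .
\]
\end{prop}

\begin{proof}
We take an integer $n$ large depending on $\beta$, and then $t$ small depending on $n$. Write $\Theta=U(8t)$. Implicit constants are independent of $\beta$ and $n$.

\textbf{Step 1. Choice of a radius and of a frame.}
The shells $\{R/4<\rho<4R\}$ with $R=16^{-j}$, $n\le j<2n$, are disjoint. On each of them the term $R^{-2}|u|^2$ contributes $O(C_nt^2\Theta)$ to $\int_0^{2t}s\sigma_R\,ds$. By \eqref{GU}, one of these radii therefore satisfies
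\begin{equation}\label{pigeon}
 \int_0^{2t}s\,\sigma_R(s)\,ds\lesssim\Theta/n .
\end{equation}
Fix $k$ and put $q=X_k(t)/(M_*t)$, so that $|q|t\lesssim\Theta^{1/2}\ll R$. By \eqref{moments}, \eqref{GU} and Lemma \ref{moment}(1), for $0<s\le t$,
\begin{equation}\label{st1}
 R^2m_{R/2}(s)\lesssim\Theta/n,\qquad |M_k(s)-M_*|+|X_k(s)-M_*qs|\lesssim\Theta .
\end{equation}

\textbf{Step 2. A differential inequality.}
Let $f=\chi(x/R)u^{k,q}$ and $V=\int|x|^2|f|^2$. By \eqref{st1},
\begin{equation}\label{st2}
 M(f)\le M_*+C\Theta,\qquad \Big|\int x|f|^2\Big|^2\lesssim\Theta^2R^{-4}\le\Theta/n .
\end{equation}
Define
\[
 Y(s)=R^2\int\big(a(|x|/R)-a(2)\big)|u^{k,q}(s)|^2+R^2a(2)M_* .
\]
Then $Y(s)\to0$ as $s\to0$, and $|Y-V|\lesssim R^2(|M_k-M_*|+m_{R/2})\lesssim\Theta/n$. By \eqref{virial},
\[
 Y'=4\int x\cdot P(f),\qquad Y''\ge16E(f)-\zeta,\qquad \zeta:=C(\sigma_R+|q|^2\mu_R).
\]
We have $\int_0^ts\zeta\,ds\lesssim\Theta/n+\Theta^2R^{-2}\lesssim\Theta/n$. Hence
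\[
 Z(s)=Y(s)-\int_0^t\min\{s,s'\}\zeta(s')\,ds'
\]
tends to $0$ as $s\to0$, and satisfies
\begin{equation}\label{Z}
 Z''\ge16E(f),\qquad Z'\le4\int x\cdot P(f),\qquad |Z-V|\lesssim\Theta/n .
\end{equation}
Also $Z(t)\le B\Theta$, for a constant $B\ge1$ independent of $\beta$ and $n$.

\textbf{Step 3. Maximum principle.}
Let $\kappa=7/4$. We claim that either $\Theta\le C_\beta t^2$, or
\begin{equation}\label{barrier}
 Z(s)\le B\Theta\,(s/t+\beta)^\kappa\qquad\text{for }0<s\le t .
\end{equation}
Suppose that \eqref{barrier} fails, and write $w=s+\beta t$. Then $Z/w^\kappa$ attains its maximum at some $s\in(0,t)$. At that point
\[
 Z\ge\beta^\kappa\Theta,\qquad Z'=\kappa Z/w,\qquad Z''\le\kappa(\kappa-1)Z/w^2 .
\]
For $n$ large, $V/Z$ is as close to $1$ as we wish. Apply \eqref{phase} with $\theta=\kappa/(2w)$, and use \eqref{Z}:
\[
 E\big(e^{-i\theta|x|^2/4}f\big)\le\frac Z{w^2}\Big(\frac{\kappa(\kappa-1)}{16}-\frac{\kappa^2}{16}+\frac{\kappa^2}{32}\,\frac VZ\Big)\le-\frac{cZ}{w^2}.
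\]
The last inequality holds because $\kappa<2$. Now apply Lemma \ref{banica}(1) to $e^{-i\theta|x|^2/4}f$, with $\delta=C\Theta$. It gives $\lambda^2\lesssim\Theta w^2/Z\lesssim\beta^{-\kappa}t^2$, and then, by \eqref{st2},
\[
 \beta^\kappa\Theta\lesssim V\lesssim\beta^{-\kappa}t^2+\Theta/n .
\]
For $n$ large this means $\Theta\le C_\beta t^2$, as claimed.

\textbf{Step 4. Conclusion.}
If $\Theta\le C_\beta t^2$ there is nothing to prove. Otherwise \eqref{barrier} holds for every $k$, so $V(s)+|q|^2s^2\lesssim\beta^\kappa\Theta$ for $s\le4\beta t$. Together with \eqref{st1} this gives $I_{a_R}(s)\lesssim\beta^\kappa\Theta$ for these $s$. Apply \eqref{UU} at time $\beta t$.
\end{proof}

\subsection{Proof of Theorem \ref{rate}}
Fix $\beta$ with $C_0\beta^{7/4}\le(\beta/8)^{3/2}$. Iterating Proposition \ref{contract} gives $U(t)\lesssim t^{3/2}$. By \eqref{GU} and dyadic summation, $e_R$ is then integrable near $t=0$, for each fixed $R$. So $I_{a_1}''$ is integrable and $I_{a_1}'$ has a limit at $0$. This limit vanishes, since $I_{a_1}=o(t)$.

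Integrate \eqref{concave} from $0$ and apply Lemma \ref{absorb} with $\mu\lesssim t^{3/2}$. We get $I_{a_1}'(t)\le Ct$, and hence $U(t)\lesssim t^2$. Now \eqref{GU} gives $\cG_R(t)\lesssim t^2$ for $t$ small depending on $R$, with a constant independent of $R$. The bound on the exterior energy follows by dyadic summation, and the bound on $\int\rho^2|u|^2$ follows from \eqref{moments}. The lower bound on the gradient is the uncertainty principle, applied to $\chi(2(x-x_k)/r)u$.
\qed

\medskip
Since $X_k''=O(e_{1/2})$ is integrable, we may define $q_k=X_k'(0+)/M_*$. Then
\begin{equation}\label{Xk}
 |X_k(t)-M_*q_kt|\lesssim t\int_0^te_{1/2}(s)\,ds .
\end{equation}

\section{Rigidity}\label{s4}

We reduce Theorem \ref{rigid} to a decay estimate in \S\ref{s41}, and prove that estimate in \S\ref{s42}--\S\ref{s45}.

\subsection{Reduction of the proof of Theorem \ref{rigid}}\label{s41}
Put $c_k(t)=x_k+q_kt$ and
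\[
 f_{k,R}=e^{-i|x|^2/4t}\chi(x/R)u^{k,q_k},\qquad V_{k,R}=\int|x|^2|f_{k,R}|^2 .
\]
Call $R$ \emph{admissible} at time $t$ if $t^{2/3}/A\le R\le1/4$. An estimate for admissible radii is understood to hold for every fixed $A\ge1$. Its constants, and the required smallness of $t$, may depend on $A$ and on the exponent $\alpha$ below, but not on $R$. A radius admissible at time $t$ is admissible at all earlier times. By Theorem \ref{rate}, for admissible $R$,
\begin{equation}\label{basic}
 V_{k,R}\lesssim t^2,\qquad m_R\lesssim t^2/R^2\lesssim R .
\end{equation}
Given constants $\omega_k\ge0$, consider the property
\begin{equation}\label{D}\tag{$D_\alpha$}
 \cG_R(t)+\sum_k|V_{k,R}(t)-\omega_kt^2|\lesssim t^\alpha\qquad\text{for admissible }R .
\end{equation}
For $\alpha\le2$ the bound on the sum holds for any $\omega_k$, by \eqref{basic}. For $\alpha>1$, we deduce from \eqref{D}, \eqref{moments} and \eqref{Xk} that
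\begin{equation}\label{conseq}
 \int_0^te_R\,ds\lesssim t^{\alpha-1},\qquad \int_{\rho>R}\rho^2|u|^2+|M_k-M_*|+|X_k-M_*q_kt|\lesssim t^\alpha .
\end{equation}

\begin{prop}[Decay estimate]\label{decay}
If $u$ has no residual energy, there are $\omega_k\ge0$ such that \eqref{D} holds for every $\alpha$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{rigid}]
The two cases exclude each other, because Merle solutions satisfy $\|\nabla u\|_{L^2}\lesssim1/t$. If some $\omega_k$ vanishes, then $V_{k,R}=O(t^\infty)$ for each fixed $R$, and the uncertainty principle gives case (2). Assume now that all $\omega_k$ are positive.

\textbf{Step 1. The pseudoconformal energy is negligible.}
Let $g=e^{-ia_1/4t}u$ and $I=I_{a_1}$. Expanding the energy and using \eqref{concave},
\begin{align*}
 8t^2E(g)&=8t^2E-tI'+I+\int\big(\tfrac14|\nabla a_1|^2-a_1\big)|u|^2\\
 &=\int_0^ts\,(16E-I'')\,ds+O(m_1)=O(t^\infty).
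\end{align*}
Take a smooth partition $\zeta_0^2+\sum_{k\ge1}\zeta_k^2=1$, with $\zeta_k=1$ on $B(x_k,1/2)$ and $\zeta_k$ supported in $B(x_k,1)$. We have $1-\sum_{k\ge0}\zeta_k^4\le2\zeta_0^2$ and $m_{1/2}=O(t^\infty)$. Localizing the energy and using \eqref{sob}, we obtain
\[
 \sum_{k\ge1}E(\zeta_kg)+\frac14\|\nabla(\zeta_0g)\|_{L^2}^2\le O(t^\infty).
\]
By \eqref{D} and \eqref{conseq}, up to errors $O(t^\infty)$,
\begin{equation}\label{three}
 \int|\zeta_kg|^2=M_*,\qquad\int(x-c_k)|\zeta_kg|^2=0,\qquad\int|x-c_k|^2|\zeta_kg|^2=\omega_kt^2 .
\end{equation}
If $E(\zeta_kg)<0$, then Lemma \ref{banica}(1) gives $\lambda\gtrsim t$, and so $E(\zeta_kg)=O(t^\infty)$. Consequently each $E(\zeta_kg)$, and also $\|\zeta_0g\|_{H^1}$, is $O(t^\infty)$.

\textbf{Step 2. Identification of the profile.}
Lemma \ref{stab} applies to $\zeta_kg$, with $d=O(t^\infty)$ and $\lambda\lesssim t$. By \eqref{three}, its parameters satisfy
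\[
 y=c_k+O(t^\infty),\qquad \lambda'=\lambda_kt+O(t^\infty),\qquad\text{where }\lambda_k:=\sqrt{\omega_k}/\|xQ\|_{L^2}.
\]
Let $S_k^0$ be given by \eqref{Sk} with these $\lambda_k,q_k$ and with phase $0$. We have shown that, for some phases $\gamma_k(t)$,
\[
 u(t)=\sum_ke^{i\gamma_k(t)}S_k^0(t)+O(t^\infty)\quad\text{in }H^1 .
\]
Both $u$ and $S_k^0$ solve \eqref{NLS}, so
\[
 \frac d{dt}\int u\overline{S_k^0}=i\int\big(|u|^2-|S_k^0|^2\big)u\overline{S_k^0}=O(t^\infty).
\]
Hence $e^{i\gamma_k(t)}=e^{i\gamma_k}+O(t^\infty)$ for a constant $\gamma_k$. Put $S_k=e^{i\gamma_k}S_k^0$. In view of \eqref{conseq}, the difference $\varepsilon=u-\sum S_k$ satisfies $\|\varepsilon\|_{H^1}+\|x\varepsilon\|_{L^2}=O(t^\infty)$. Thus $\cC u$ is an $H^1$ solution with $\|\cC u(\tau)-\sum W_k(\tau)\|_{H^1}=O(\tau^{-N})$ for all $N$. Theorem \ref{known} shows that $u$ is a Merle solution.
\end{proof}

\subsection{Variance of the cores}\label{s42}
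We write $\langle F\rangle=t^{-1}\int_t^{2t}F(s)\,ds$. The variance is best described in the variable $\tau=1/t$.

\begin{lem}\label{ode}
Assume \eqref{D} with $\alpha\ge4/3$. Let $R$ be either a constant admissible radius or the function $t^{2/3}$. Write $f=f_{k,R}$, $V=V_{k,R}$ and $G(\tau)=V/t^2$. Then
\begin{equation}\label{Gtt}
 G_{\tau\tau}=16t^2E(f)+O(\Xi),\qquad \Xi:=t^2\sigma_R+R^2\mu_R .
\end{equation}
Moreover there is $C_1$ such that
\begin{equation}\label{star}
 t^2E(f)\ge-C\delta/G\qquad\text{whenever }V\ge C_1R^2t^\alpha .
\end{equation}
Here $\delta$ is any positive number with $M(f)-M_*\le\delta\lesssim t^\alpha$. One can always take $\delta=Ct^\alpha$.
\end{lem}

\begin{proof}
Let $\tilde f=\chi(x/R)u^{k,q_k}$. The weight $|x|^2\chi(x/R)^2$ equals $|x|^2$ for $|x|\le R$. On $R\le|x|\le2R$ it has size $R^2$, a space derivative costs $R^{-1}$, and a time derivative costs at most $t^{-1}$. The virial identities and the Cauchy--Schwarz inequality give
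\[
 tV'=4t\int x\cdot P(\tilde f)+O(\Xi),\qquad t^2V''=16t^2E(\tilde f)+O(\Xi).
\]
Since $G_{\tau\tau}=2V-2tV'+t^2V''$, \eqref{Gtt} follows from \eqref{phase} with $\theta=1/t$.

We have $M(f)\le M_k\le M_*+Ct^\alpha$. Suppose $E(f)<0$. Then $M(f)>M_*$, so $0\le M_k-M(f)\lesssim t^\alpha$. Therefore, by \eqref{conseq},
\[
 X:=\int x|f|^2=X_k-q_ktM_k+O(t^\alpha)=O(t^\alpha).
\]
As $t^\alpha\lesssim R^2$, Lemma \ref{banica}(1) gives $V\lesssim\lambda^2+R^2t^\alpha$. If $C_1$ is large, we conclude that $\lambda^2\gtrsim V$ and $|E(f)|\lesssim\delta/V$.
\end{proof}

\subsection{Mass and energy in shells}\label{s43}

\begin{lem}\label{gas}
Assume \eqref{D} with $\alpha\ge4/3$. For admissible $R$,
\[
 \langle\mu_R\rangle\lesssim t^\alpha,\qquad\langle m_R\rangle\lesssim t^\alpha|\log t| .
\]
\end{lem}

\begin{proof}
The second bound follows by summing the first over dyadic radii. By \eqref{conseq} we may assume $R\le1/32$. Apply Lemma \ref{ode} with the radius $8R$, at times in $[t/2,4t]$. The part of $\mu_R$ coming from $x_k$ is at most
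\[
 \mu:=\int_{|x|>R/8}|f|^2 .
\]
Let $G_0=C_2R^2t^{\alpha-2}$ with $C_2$ large, so that \eqref{star} applies when $G>G_0$. Put $\phi(G)=(G-G_0)_+$.

If $G\le2G_0$, then $\mu\lesssim V/R^2\lesssim t^\alpha$. If $G>2G_0$, then Lemma \ref{banica}(2) and \eqref{basic} give $\mu\lesssim t^\alpha+\phi(G)\,t^2E(f)_+$. In both cases \eqref{star} shows that $\phi(G)\,t^2E(f)_-\lesssim t^\alpha$. Since $G$ is bounded, \eqref{Gtt} yields
\[
 c\mu\le Ct^\alpha+C\Xi+\phi(G)G_{\tau\tau}\le Ct^\alpha+C\Xi+\tfrac12\big(\phi(G)^2-\phi(\omega_k)^2\big)_{\tau\tau}.
\]
Integrate this against a nonnegative bump function of $\tau$ at scale $1/t$, and move the two derivatives onto the bump. The last term contributes $O(t^2\sup|G-\omega_k|)=O(t^\alpha)$ to the average. The average of $\Xi$ is $O(t^\alpha)$, by \eqref{conseq}.
\end{proof}

We can now start the iteration.

\begin{coro}\label{D2}
Property $(D_2)$ holds.
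\end{coro}

\begin{proof}
By monotonicity it suffices to bound $\cG_{2R}$ for $R=t^{2/3}/A$. Lemma \ref{ext} and \eqref{basic} give
\[
 \cG_{2R}(t)\lesssim t^2+t^{-4/3}\int_0^{2t}s\,m_R(s)\,ds .
\]
With $m_R(s)\lesssim s^2/R^2$ we obtain $(D_{4/3})$. If \eqref{D} holds, Lemma \ref{gas} bounds the right side by $t^2+t^{\alpha+2/3}|\log t|$. So $(D_{4/3})$ implies $(D_{3/2})$, which implies $(D_2)$.
\end{proof}

The next estimate is of Morawetz type. It shows that a small shell carries a small fraction of the exterior energy.

\begin{lem}\label{mor}
Assume \eqref{D} with $\alpha\ge2$. For admissible $R$,
\begin{equation}\label{mor1}
 \int_0^t\sigma_R\,ds\lesssim R\,t^{\alpha-1},\qquad \sup_{s\le t}m_R(s)\lesssim t^\alpha/R .
\end{equation}
\end{lem}

\begin{proof}
For the first bound it suffices to show $\langle\sigma_R\rangle\lesssim Rt^{\alpha-2}$, and we may assume $R\le1/32$. The terms $|u|^4$ and $R^{-2}|u|^2$ satisfy this bound, by \eqref{locGN}, \eqref{basic} and Lemma \ref{gas}.

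Let $b$ be smooth and convex, zero on $[0,1/8]$, affine on $[8,\infty)$, with $b''>0$ on $[1/4,4]$. Put $\psi=\chi(\rho)R\,b(\rho/R)$. Its Hessian is nonnegative for $\rho\le1$, at least $cR^{-1}\mathrm{Id}$ on the shell, and bounded for $\rho\ge1$. By \eqref{virial},
\[
 \frac cR\int_{R/4<\rho<4R}|\nabla u|^2\le I_\psi''+C\Big(e_1+\frac1R\int_{\rho>R/8}|u|^4+\int_{R/8<\rho<2}\rho^{-3}|u|^2\Big).
\]
Average this against a bump function at scale $t$. Summing Lemma \ref{gas} over dyadic shells gives $\langle I_\psi\rangle\lesssim t^\alpha$, and bounds the average of the last integral by $t^\alpha R^{-3}\lesssim t^{\alpha-2}$. By \eqref{locGN} and \eqref{basic}, the quartic term is $O(e_{R/16})$. So every term on the right has average $O(t^{\alpha-2})$.

For the second bound let $\eta=1-\chi(2\rho/R)$. By \eqref{virial}, $|\frac d{ds}\|\eta u\|_{L^2}|\lesssim R^{-1}\sigma_R^{1/2}$. Integrate from $0$ and use the first bound.
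\end{proof}

\subsection{Exchange of mass}\label{s44}
The trivial bound for the excess of mass in a core is $O(t^\alpha)$. The following improvement is the key step.

\begin{lem}\label{exchange}
Assume \eqref{D} with $\alpha\ge2$. For every $k$,
\[
 \int_{B(x_k,4t^{2/3})}|u(t)|^2\le M_*+Ct^{\alpha+1/6}.
\]
\end{lem}

\begin{proof}
Fix $t$ and $R=4t^{2/3}$. Let $\chi_k=\chi((x-x_k)/R)$ and $\chi_0=1-\sum_k\chi_k$.

\textbf{Step 1. Splitting of the exterior solution.}
The function $w=\chi_0u$ tends to $0$ in $L^2$ as $s\to0$, and solves
\[
 (i\partial_s+\Delta)w=-\chi_0|u|^2u-\sum_kF_k,\qquad F_k=2\nabla\chi_k\cdot\nabla u+u\Delta\chi_k .
\]
By \eqref{mor1}, with time norms taken on $(0,t)$,
\begin{equation}\label{Fk}
 \|F_k\|_{L^2_sL^2_x}^2\lesssim t^{\alpha-1}/R,\qquad\|F_k\|_{L^1_sL^2_x}\lesssim(t^\alpha/R)^{1/2}.
\end{equation}
By \eqref{locGN}, \eqref{conseq} and \eqref{mor1},
\begin{equation}\label{Nl}
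 \|\chi_0|u|^2u\|_{L^1_sL^2_x}\lesssim(t^\alpha/R)^{1/2}\,t^{\alpha-1}.
\end{equation}
Hence $w=\sum_kw_k+z$, where
\[
 w_k(s)=i\int_0^se^{i(s-s')\Delta}F_k(s')\,ds',\qquad z(s)=i\int_0^se^{i(s-s')\Delta}\chi_0|u|^2u(s')\,ds' .
\]
To the $k$-th core we attach the mass
\[
 \mathcal M_k(s)=\int_{B(x_k,2R)}(1-\chi_0^2)|u(s)|^2+\|w_k(s)\|_{L^2}^2 .
\]
It tends to $M_*$ as $s\to0$, and it dominates the mass of $u$ in $B(x_k,R)$. By \eqref{virial}, the first term has derivative
\[
 4\int\chi_0\nabla\chi_k\cdot P(u)=2\Ima\int F_k\bar w .
\]
The second term has derivative $-2\Ima\int F_k\bar w_k$. So the interaction of a core with its own wave cancels:
\begin{equation}\label{flux}
 \mathcal M_k(t)=M_*+2\Ima\int_0^t\int F_k\Big(\bar z+\sum_{j\ne k}\bar w_j\Big).
\end{equation}
By \eqref{Fk} and \eqref{Nl}, the contribution of $z$ is $O(t^{2\alpha-1}/R)=O(t^{\alpha+1/3})$.

\textbf{Step 2. Interaction of two cores.}
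Let $j\ne k$, $x\in B(x_k,2R)$ and $y\in B(x_j,2R)$, so that $|x-y|\sim1$. For fixed $x$ and $y$, the Duhamel integral acts by convolution in time with a multiple of
\[
 \Gamma(s)=s^{-1}e^{i|x-y|^2/4s}\mathbf 1_{(\epsilon,t)}(s).
\]
Here we have removed the times $s-s'<\epsilon$. This changes $w_j$ by $o(1)$ in $L^\infty_sL^2_x$ as $\epsilon\to0$.

For any $\xi\in\R$, the second derivative of the phase $|x-y|^2/4s-\xi s$ has size $\ell^{-3}$ on $[\ell,2\ell]$. By van der Corput's lemma, this interval contributes $O(\ell^{3/2}\ell^{-1})$ to $\widehat\Gamma(\xi)$. Summing over dyadic $\ell\le t$ gives $\|\widehat\Gamma\|_{L^\infty}\lesssim t^{1/2}$, uniformly in $\epsilon$. By Plancherel's theorem in time,
\[
 \|w_j(\cdot,x)\|_{L^2(0,t)}\lesssim t^{1/2}\int\|F_j(\cdot,y)\|_{L^2(0,t)}\,dy\lesssim t^{1/2}R\,\|F_j\|_{L^2_sL^2_x}.
\]
Integrating over the support of $F_k$ and using \eqref{Fk}, we find
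\[
 \int_0^t\int|F_k||w_j|\lesssim t^{1/2}R^2\cdot\frac{t^{\alpha-1}}R\lesssim t^{\alpha+1/6}.
\]
Insert this into \eqref{flux}.
\end{proof}

\subsection{Proof of Proposition \ref{decay}}\label{s45}
Write $V_k(t)=V_{k,t^{2/3}}(t)$, $f_k=f_{k,t^{2/3}}$ and $G=V_k/t^2$. By Corollary \ref{D2}, it is enough to define the $\omega_k$ and to show that \eqref{D} implies $(D_{\alpha+1/6})$ for $\alpha\ge2$. So assume \eqref{D}.

\textbf{Step 1. Definition of $\omega_k$ and a lower bound for the variance.}
By Lemma \ref{exchange} we may take $\delta=Ct^{\alpha+1/6}$ in \eqref{star}. By Lemmas \ref{gas} and \ref{mor}, the error in \eqref{Gtt} satisfies $\langle\Xi\rangle\lesssim t^{\alpha+2/3}$. Hence
\[
 \Pi(\tau):=\int_\tau^\infty(\tau'-\tau)\,\Xi\,d\tau'\lesssim\tau^{4/3-\alpha},\qquad\Pi_{\tau\tau}=\Xi .
\]

Take first $\alpha=2$. Where $G>\tau^{-1/12}$, \eqref{Gtt} and \eqref{star} give
\[
 G_{\tau\tau}\ge-C\tau^{-25/12}-C\Xi .
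\]
The function $\tau^{-1/12}$ is convex. Therefore $\max\{G,\tau^{-1/12}\}+C\tau^{-1/12}+C\Pi$ is convex for large $\tau$, if $C$ is large. It is also bounded, so it converges. Thus
\[
 \omega_k:=\lim_{t\to0}V_k(t)/t^2
\]
exists. These are the constants that we use in \eqref{D}.

Now let $\alpha\ge2$. We claim that
\begin{equation}\label{lower}
 V_k(t)\ge\omega_kt^2-Ct^{\alpha+1/6}.
\end{equation}
This is trivial if $\omega_k=0$. If $\omega_k>0$, then \eqref{star} applies for all small $t$, and $G_{\tau\tau}\ge-C\tau^{-\alpha-1/6}-C\Xi$. So $G+C\tau^{11/6-\alpha}+C\Pi$ is convex and tends to $\omega_k$. It is therefore at least $\omega_k$, which is \eqref{lower}.

\textbf{Step 2. The energy balance.}
Let $R=t^{2/3}/A$. The weights $a_R$ and $\sum_k|x-x_k|^2\chi((x-c_k)/t^{2/3})^2$ agree for $\rho<R/2$, and both are $O(t^{4/3})$. By \eqref{mor1} and \eqref{conseq}, each of
\[
 m_{R/2}(t),\qquad M(f_k)-M_*,\qquad\int x|f_k|^2
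\]
is $O(t^{\alpha-2/3})$. Expanding $|x-x_k|^2=|(x-c_k)+q_kt|^2$, we obtain
\[
 I_{a_R}(t)=\sum_kV_k(t)+t^2M_*\sum_k|q_k|^2+O(t^{\alpha+1/3}).
\]

Next integrate \eqref{concave} twice over $(0,t)$, with $R$ fixed. There are no boundary terms at $0$, because $I_{a_R}''$ is integrable and $I_{a_R}(s)\lesssim s^2$. By \eqref{locGN}, \eqref{basic}, \eqref{conseq} and Lemma \ref{gas},
\begin{equation}\label{lowerorder}
 \int_0^t\int_{\rho>R}\big(|u|^4+R^{-2}|u|^2\big)\lesssim t^{\alpha-1/3}|\log t| .
\end{equation}
This bounds the last two terms of \eqref{concave}. We arrive at
\begin{equation}\label{balance}
 \sum_kV_k(t)+4\int_0^t(t-s)\int H_R[\nabla u]\,dx\,ds=\Big(8E-M_*\sum_k|q_k|^2\Big)t^2+O(t^{\alpha+1/3}).
\end{equation}

\textbf{Step 3. Quantization of the energy.}
Take $\alpha=2$ and fix a small $r>0$. Summing \eqref{mor1} over the dyadic radii between $R$ and $r$, we see that
\[
 0\le\frac1{t^2}\int_0^t(t-s)\int H_R[\nabla u]\lesssim r+\frac1t\int_0^t\int_{\rho>r}|\nabla u|^2 ,
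\]
with a constant independent of $r$. Divide \eqref{balance} by $t^2$. Let $t\to0$ along a sequence given by \eqref{nores}, and then let $r\to0$. The result is
\begin{equation}\label{quant}
 8E=\sum_k\big(\omega_k+M_*|q_k|^2\big).
\end{equation}

\textbf{Step 4. The gain.}
For any $\alpha\ge2$, \eqref{balance} now reads
\[
 \sum_k\big(V_k(t)-\omega_kt^2\big)+4\int_0^t(t-s)\int H_R[\nabla u]\,dx\,ds=O(t^{\alpha+1/3}).
\]
By \eqref{lower}, every term on the left is at least $-Ct^{\alpha+1/6}$. Hence every term is $O(t^{\alpha+1/6})$:
\[
 |V_k(t)-\omega_kt^2|\lesssim t^{\alpha+1/6},\qquad\int_0^{t/2}\int_{\rho>2R}|\nabla u|^2\lesssim t^{\alpha-5/6}.
\]
Recall that $A$ is arbitrary. Together with \eqref{lowerorder}, this gives $\cG_{R'}(t)\lesssim t^{\alpha+1/6}$ for all admissible $R'$. Finally, by \eqref{moments},
\[
 |V_{k,R'}(t)-V_k(t)|\lesssim\int_{\rho>\frac12\min\{R',t^{2/3}\}}\rho^2|u(t)|^2\lesssim t^{\alpha+1/6}.
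\]
Thus $(D_{\alpha+1/6})$ holds. This proves Proposition \ref{decay}, and with it Theorem \ref{rigid}.
\qed

\appendix

\section{Stability of the ground state}\label{appA}

\begin{proof}[Proof of Lemma \ref{stab}]
We use two known facts.

First, suppose that $M(f_n)\to M_*$, $\|\nabla f_n\|_{L^2}=\|\nabla Q\|_{L^2}$ and $E(f_n)\to0$. Then a subsequence of $f_n$ converges to $Q$ in $H^1$, up to translations and phases \cite{W86,HK}.

Second, let $L_+=-\Delta+1-3Q^2$, $L_-=-\Delta+1-Q^2$ and $\Lambda Q=Q+x\cdot\nabla Q$. If $\varepsilon=\varepsilon_1+i\varepsilon_2$ satisfies
\begin{equation}\label{orth}
 (\varepsilon_1,\Lambda Q)=(\varepsilon_1,\partial_jQ)=(\varepsilon_2,Q)=0,\qquad j=1,2,
\end{equation}
then by \cite{W85,Kwong}
\[
 (L_+\varepsilon_1,\varepsilon_1)+(L_-\varepsilon_2,\varepsilon_2)\ge c\|\varepsilon\|_{H^1}^2-C(\varepsilon_1,Q)^2 .
\]

By \eqref{GN}, $\lambda^2|E(f)|\lesssim d$. So if $d_0$ is small, the first fact shows that $f$, rescaled by $\lambda$, is close to the orbit of $Q$. The functions $\Lambda Q$, $\partial_1Q$, $\partial_2Q$, $iQ$ are orthogonal. The implicit function theorem therefore gives $\lambda',y,\gamma$ such that $\varepsilon=e^{-i\gamma}\lambda'f(\lambda'\cdot+y)-Q$ is small in $H^1$ and satisfies \eqref{orth}. Expanding the mass and the energy,
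\begin{gather*}
 2(\varepsilon_1,Q)=M(f)-M_*-\|\varepsilon\|_{L^2}^2,\\
 (L_+\varepsilon_1,\varepsilon_1)+(L_-\varepsilon_2,\varepsilon_2)=2\lambda'^2E(f)+M(f)-M_*+O(\|\varepsilon\|_{H^1}^3).
\end{gather*}
The second fact now gives $\|\varepsilon\|_{H^1}^2\lesssim d$.
\end{proof}

\section{A local Strichartz estimate for small mass}\label{appB}

\begin{proof}[Proof of Lemma \ref{absorb}]
\textbf{Step 1.} Let $0<\ell\le R$ and $R+\ell\le r\le2R$. We claim that
\begin{equation}\label{L4}
 \int_J\int_{\rho>r}|u|^4\lesssim\mu^2+\mu^{3/2}B,\qquad B:=\int_J\big(\ell^{-1}\|\nabla u\|_{L^2(\rho>r-\ell)}+\ell^{-2}\mu^{1/2}\big)\,dt .
\end{equation}
Put $\Omega_n=\{\rho>r-\ell+2^{-n}\ell\}$ and $N_n=\int_J\int_{\Omega_n}|u|^4$. The sequence $N_n$ is bounded, since $u\in C(J;H^1)$. Let $\eta_n$ be a cutoff that equals $1$ on $\Omega_n$ and vanishes outside $\Omega_{n+1}$. Then
\[
 (i\partial_t+\Delta)(\eta_nu)=-|u|^2\eta_nu+[\Delta,\eta_n]u,\qquad\|[\Delta,\eta_n]u\|_{L^1_tL^2_x(J)}\lesssim4^nB .
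\]
Fix a small absolute constant $\epsilon_0$. Divide $J$ into $O(1+N_{n+1}/\epsilon_0+4^nB\mu^{-1/2})$ intervals $J'$, on each of which
\[
 \int_{J'}\int_{\Omega_{n+1}}|u|^4\le\epsilon_0,\qquad\|[\Delta,\eta_n]u\|_{L^1_tL^2_x(J')}\le\mu^{1/2}.
\]
The Strichartz estimate \cite{Caz} bounds the $L^4_{t,x}$ norm of a solution by the $L^2$ norm of its data plus the $L^{4/3}_{t,x}+L^1_tL^2_x$ norm of its source. On $J'$ it gives
\[
 \|\eta_nu\|_{L^4_{t,x}}\lesssim\mu^{1/2}+\epsilon_0^{1/2}\|\eta_nu\|_{L^4_{t,x}},
\]
so $\|\eta_nu\|_{L^4_{t,x}}^4\lesssim\mu^2$. Summing over $J'$,
\[
 N_n\le C\mu^2N_{n+1}+C\mu^2+C4^n\mu^{3/2}B .
\]
The coefficient of $N_{n+1}$ does not depend on $n$, and it is at most $1/8$ if $\mu_0$ is small. Iterating yields \eqref{L4}.

\textbf{Step 2.} Let $\mathcal D=\int_J\int H_R[\nabla u]$. For $j\ge0$, apply \eqref{L4} with $r=R(1+2^{-j})$ and $\ell=2^{-j-1}R$. By \eqref{H},
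\[
 \int_J\|\nabla u\|_{L^2(\rho>r-\ell)}\,dt\lesssim2^{4j}|J|^{1/2}\mathcal D^{1/2},\qquad
 \tr H_R\lesssim\sum_{j\ge0}2^{-7j}\,\mathbf 1_{\rho>R(1+2^{-j})} .
\]
Therefore
\[
 \int_J\int\tr H_R\,|u|^4\lesssim\sum_{j\ge0}2^{-7j}\Big(\mu^2+2^{5j}\mu^{3/2}R^{-1}|J|^{1/2}\mathcal D^{1/2}+4^j\mu^2R^{-2}|J|\Big).
\]
The series converges, and Young's inequality finishes the proof.
\end{proof}

\end{document}
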